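\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\vep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\Etop}{\mathcal E_{\mathrm{top}}}
\newcommand{\Merg}{\mathcal M^{\mathrm{erg}}_f}
\newcommand{\hac}{h_{\mathrm{ac}}}
\newcommand{\emp}{\mathrm e}
\newcommand{\umo}{\overline{\mathrm{mo}}\,}
\newcommand{\lmo}{\underline{\mathrm{mo}}\,}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
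\numberwithin{equation}{section}

\title[Topological emergence and Pesin entropy]{Topological emergence and Pesin entropy of diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a $C^{1+\alpha}$ surface diffeomorphism whose periodic points have zero area preserves an absolutely continuous probability measure with positive entropy if and only if the logarithm of its topological emergence at scale $\vep$ is comparable to $\vep^{-2}$. For every $C^{1+\alpha}$ surface diffeomorphism, we express the supremum of the entropies of such measures as the growth rate of the number of distinguishable empirical measures. In any dimension, we also determine the order of the topological emergence of all basic sets, its upper order for $C^1$-generic conservative diffeomorphisms, and its logarithm, up to constant factors, for all transitive $C^2$ Anosov diffeomorphisms.
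\end{abstract}

\maketitle

\tiny
\tableofcontents
\normalsize

\section{Introduction}

Entropy counts the orbits of a dynamical system. Emergence, introduced by Berger in \cite{Be17}, counts their statistics. Its topological version, due to Berger and Bochi \cite{BB}, is the number of ergodic probability measures that can be told apart at resolution $\vep$. On a manifold of dimension $d$ this number is at most $\exp(C\vep^{-d})$, and the quantity studied so far is its order, that is, the exponent of $1/\vep$. The order equals the box dimension for conformal repellers and for basic sets of conservative surface diffeomorphisms \cite{BB}. The upper order is maximal for typical symplectic maps with suitable elliptic points \cite{BB,BT}, and Carvalho, Rodrigues and Varandas proved in \cite{CRV} that it is maximal for $C^0$-generic homeomorphisms when $d\geqslant 2$.

\smallskip

The order says little about entropy: some flows with zero entropy have maximal order, and some homeomorphisms with positive entropy are uniquely ergodic. For this reason the two notions are described as unrelated in \cite{BB}, and as orthogonal in the recent survey \cite{Be26}, where they are connected by a dictionary of analogies. The main purpose of this paper is to show that, for smooth maps, the \emph{coefficient} of $\vep^{-d}$ does detect entropy. Although the definition of topological emergence involves no reference measure, what it detects is the entropy of the absolutely continuous invariant measures.

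\subsection{Topological emergence}

Throughout the paper, $X$ is a closed connected Riemannian manifold of dimension $d\geqslant 2$, with distance $\dist$ and normalized volume $m$, and $f\colon X\to X$ is a diffeomorphism. The space $\cM_1(X)$ of Borel probability measures carries the Wasserstein distance $W_1$, and $\Merg(X)$ is its subset of $f$-invariant ergodic measures.

\begin{definition}
The \emph{topological emergence} $\Etop(f)(\vep)$ is the least number of $W_1$-balls of radius $\vep$ that cover $\Merg(X)$. Its \emph{upper order} and \emph{upper type} are
$$\umo(\Merg(X))=\limsup_{\vep\to0^+}\frac{\log\log\Etop(f)(\vep)}{-\log\vep},\qquad \overline\tau(f)=\limsup_{\vep\to0^+}\ \vep^{d}\log\Etop(f)(\vep),$$
with the convention $\log\log1=0$. The \emph{lower order} $\lmo(\Merg(X))$ and the \emph{lower type} $\underline\tau(f)$ are the corresponding lower limits.
\end{definition}

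The word type is borrowed from the theory of entire functions. Both types are finite (Lemma~\ref{le:cover}), and their positivity does not depend on the Riemannian metric.

\subsection{Finite-time emergence}

The $n^{\text{th}}$ empirical measure of $x\in X$ is $\emp_n(x)=\frac1n\sum_{t=0}^{n-1}\delta_{f^t(x)}$. It records the points of an orbit segment and forgets the order in which they are visited.

\begin{definition}
The \emph{emergence at time $n$}, denoted by $\mathcal E_n(f)(\vep)$, is the least number of $W_1$-balls of radius $\vep$ that cover $\{\emp_n(x)\colon x\in X\}$.
\end{definition}

If $\vep$ is much larger than $n^{-1/d}$, the mean spacing of $n$ points in $X$, then $\mathcal E_n(f)(\vep)$ is subexponential in $n$ for every $f$. We will work at the critical resolution $\vep=c\,n^{-1/d}$, and compare the growth rate with
$$\hac(f)=\sup\big\{h_\mu(f)\colon \mu\in\cM_1(X)\text{ is $f$-invariant and }\mu\ll m\big\}.$$
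We set $\hac(f)=0$ if there is no such measure.

\subsection{Main results}

The first result identifies the surface diffeomorphisms that have as many ergodic measures as the surface allows.

\begin{maintheorem}\label{thm:A}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a closed surface such that $m(\mathrm{Per}\,f)=0$. The following are equivalent:
\begin{enumerate}
\item[(i)] $f$ preserves an absolutely continuous probability measure with positive entropy;
\item[(ii)] $\underline\tau(f)>0$;
\item[(iii)] $\overline\tau(f)>0$.
\end{enumerate}
\end{maintheorem}

The assumption on periodic points is superfluous for real analytic maps, but cannot be removed for $C^\infty$ ones (Section~\ref{sec:surfaces}). For instance, the area has positive entropy for a given parameter of the Chirikov standard map exactly when, for some $c>0$ and some arbitrarily small $\vep$, that map has $\exp(c\,\vep^{-2})$ ergodic measures which are $\vep$-separated.

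\smallskip

The finite-time emergence recovers the value of the entropy, with no assumption on periodic points.

\begin{maintheorem}[Variational principle]\label{thm:B}
For every $C^{1+\alpha}$ diffeomorphism $f$ of a closed surface,
$$\lim_{c\to0^+}\liminf_{n\to+\infty}\frac1n\log\mathcal E_n(f)\Big(\frac c{\sqrt n}\Big)=\lim_{c\to0^+}\limsup_{n\to+\infty}\frac1n\log\mathcal E_n(f)\Big(\frac c{\sqrt n}\Big)=\hac(f).$$
\end{maintheorem}

Thus orbit segments counted as sequences give the topological entropy, while the same segments counted as clouds of points give $\hac(f)$. Both theorems follow from an upper and a lower bound which hold in every dimension.

\begin{maintheorem}\label{thm:C}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism of $X$ and write $h=\hac(f)$.
\begin{enumerate}
\item For every $c>0$ one has $\limsup_{n}\frac1n\log\mathcal E_n(f)(c\,n^{-1/d})\leqslant h$.
\item If $m(\mathrm{Per}\,f)=0$ then, for a constant $C$ depending only on $X$,
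$$\overline\tau(f)\leqslant C\,h\quad\text{if }d\geqslant3,\qquad\quad \overline\tau(f)\leqslant C\,h\log^2(2+1/h)\quad\text{if }d=2,$$
where the last expression is read as $0$ when $h=0$.
\end{enumerate}
\end{maintheorem}

An invariant measure is \emph{hyperbolic} if it has no zero Lyapunov exponent. For an ergodic $\mu$, we write $\dim\mu$ for the almost sure value of $\liminf_{r\to0^+}\log\mu(B(x,r))/\log r$, which is the Hausdorff dimension of $\mu$.

\begin{maintheorem}\label{thm:D}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism of $X$ and $\mu$ be an ergodic hyperbolic measure with $h_\mu(f)>0$. Then $\lmo(\Merg(X))\geqslant\dim\mu$. If moreover $\mu\ll m$, then
$$\underline\tau(f)>0\qquad\text{and}\qquad\lim_{c\to0^+}\liminf_{n\to+\infty}\frac1n\log\mathcal E_n(f)(c\,n^{-1/d})\geqslant h_\mu(f).$$
\end{maintheorem}

Theorem~\ref{thm:C} has to control all orbits, although its hypothesis only concerns almost every point. This is possible because the part of a measure that sits on a set of small volume is cheap to describe, whatever the dynamics does there. The remaining part is made of orbit blocks with controlled expansion, which we subsample by Maurey's empirical method \cite{Pi} and a chaining estimate as in Dudley \cite{Du}.

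\smallskip

Theorem~\ref{thm:D} rests on a decoding lemma: an orbit whose points are mostly isolated can be almost reconstructed from a blurred copy of its empirical measure. This is a stable, geometric form of the fact that a word without repeated subwords is essentially determined by its subword counts. That fact is used to count such profiles in \cite{CCEK}; see also \cite{GO} for clusters of periodic orbits of the baker's map.

\smallskip

Under uniform hyperbolicity we obtain more. Item (1) below needs neither the conformality nor the conservativeness required in \cite{BB}, and item (2) exhibits a logarithmic gap. The notation $a\asymp b$ means that $a/b$ is bounded away from $0$ and $+\infty$.

\begin{maintheorem}\label{thm:E}
\begin{enumerate}
\item If $\Lambda$ is a basic set (compact, hyperbolic, locally maximal and transitive) of a $C^1$ diffeomorphism $f$, then
$$\lmo(\Merg(\Lambda))=\underline{\dim}_B\,\Lambda\qquad\text{and}\qquad\umo(\Merg(\Lambda))=\overline{\dim}_B\,\Lambda.$$
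\item If $f$ is a transitive $C^2$ Anosov diffeomorphism of $X$ then, as $\vep\to0^+$,
$$\log\Etop(f)(\vep)\asymp\begin{cases}\vep^{-d}&\text{if $f$ preserves a probability measure $\mu\ll m$,}\\ \big(\vep\log(1/\vep)\big)^{-d}&\text{otherwise.}\end{cases}$$
\end{enumerate}
\end{maintheorem}

The last result is a differentiable counterpart of the conservative theorem of \cite{CRV}.

\begin{maintheorem}\label{thm:F}
If $X$ is orientable, there is a $C^1$-Baire generic subset $\mathfrak R$ of the space $\mathrm{Diff}^1_m(X)$ of volume preserving diffeomorphisms such that $\umo(\Merg(X))=d$ for every $f\in\mathfrak R$.
\end{maintheorem}

\section{Preliminaries}

We denote by $B(x,r)$ an open ball, by $B(A,r)$ the open $r$-neighborhood of a set $A$, and by $B_n(x,r)$ an open ball for the distance $\dist_n(x,y)=\max_{0\leqslant t<n}\dist(f^tx,f^ty)$. A set is \emph{$r$-separated} if its distinct points are at distance at least $r$. Until the end of Section~\ref{sec:upper}, the letter $C$ stands for constants that depend only on $X$ and may change from line to line.

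\subsection{Covering numbers of sets of measures}

Let $\Delta=\max\{1,\operatorname{diam}X\}$. For a finite signed measure $\sigma$ and $0<s\leqslant\Delta$, put
$$\|\sigma\|_s=\sup\Big\{\int\varphi\,d\sigma\colon\ \mathrm{Lip}(\varphi)\leqslant1,\ |\varphi|\leqslant s\Big\},\qquad\|\sigma\|=\|\sigma\|_\Delta.$$
By Kantorovich duality, $W_1(\mu,\nu)=\|\mu-\nu\|$ on $\cM_1(X)$. Let $\cN(\mathcal C,\vep)$ be the least number of closed $\|\cdot\|$-balls of radius $\vep$ that cover a set $\mathcal C$ of measures. It is the same for $\mathcal C$ and for its closure. Requiring the centers to lie in $\mathcal C$ costs at most a factor $2$ in the radius, which affects none of our theorems, so we compute emergences with $\cN$. Let $\cM(A,a)$ be the set of positive measures carried by $A$ with mass at most $a$.

\begin{lemma}\label{le:cover}
Let $0<\delta\leqslant1$.
\begin{enumerate}
\item[(a)] If $Z$ is $\delta$-separated, then $\log\cN(\cM(Z,1),C\delta)\leqslant C\,(\delta^{-d}\,\#Z)^{1/2}$.
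\item[(b)] If $A$ is a Borel set and $a>0$, then $\log\cN(\cM(A,a),Ca\delta)\leqslant C\,\delta^{-d}\,m(B(A,\delta))^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Complete $Z$ to a maximal $\delta$-separated set. This set has at most $C\delta^{-d}$ points, and joining those at distance at most $2\delta$ gives a connected graph. Walking around a spanning tree, we order $Z$ as $z_1,\dots,z_N$ with $\sum_i\dist(z_i,z_{i+1})\leqslant C\delta^{1-d}$. Let $K=\lceil\delta^{-d}\rceil$. Given $\mu\in\cM(Z,1)$, round each partial sum $\mu(\{z_1,\dots,z_i\})$ down to a multiple of $1/K$. This defines a measure $\mu'$, and summation by parts gives $\|\mu-\mu'\|\leqslant(\Delta+C\delta^{1-d})/K\leqslant C\delta$. The number of possible $\mu'$ is
$$\binom{N+K}{N}=\sum_j\binom Nj\binom Kj\leqslant\sum_j\frac{(NK)^j}{(j!)^2}\leqslant e^{2\sqrt{NK}}.$$
This proves (a). For (b), reduce to $a=1$ by scaling, and move the mass by at most $\delta$ onto a maximal $\delta$-separated subset $Z$ of $A$. Then apply (a), noting that $\#Z\leqslant C\delta^{-d}m(B(A,\delta))$.
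\end{proof}

The next lemma adapts the Hamming cube argument of Berger, Bochi and Peyre \cite[Theorem 1.6]{BB}. Their hypothesis that the supports lie far apart is replaced by the choice of one marked ball for each measure.

\begin{lemma}\label{le:marked}
Let $0<r\leqslant1$, let $T,D\geqslant1$, and let $Z$ be a nonempty $4r$-separated set. Suppose that for each $z\in Z$ we are given $\nu_z\in\cM_1(X)$ with
$$\nu_z(B(z,r))\geqslant 1/T\qquad\text{and}\qquad\nu_z(B(Z,2r))\leqslant D/T.$$
Then the convex hull $\mathcal C$ of these measures satisfies $\log\cN\big(\mathcal C,\frac r{8T}\big)\geqslant\frac{\#Z}{256D}-1$.
\end{lemma}

\begin{proof}
Retain the points of $Z$ independently, each with probability $1/(8D)$. Given that $z$ is retained, the expected $\nu_z$-mass of the balls $B(w,2r)$ around the other retained points is at most $1/(8T)$. By Markov's inequality, this mass is at most $1/(4T)$ with probability at least $1/2$. So there is $Z'\subset Z$ such that $\#Z'\geqslant\#Z/(16D)$ and $\nu_z(B(Z'\setminus\{z\},2r))\leqslant1/(4T)$ for all $z\in Z'$.

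Let $\psi_z=\min\{r,(2r-\dist(\cdot,z))^+\}$. For real numbers $(c_z)_{z\in Z'}$, the function $\sum\operatorname{sgn}(c_z)\psi_z$ is $1$-Lipschitz and bounded by $r$. Testing against it gives
$$\Big\|\sum c_z\nu_z\Big\|\geqslant\frac{3r}{4T}\sum|c_z|.$$
Let $n=\lfloor\#Z'/2\rfloor$, which we may assume positive, and form $n$ disjoint pairs in $Z'$. A word in $\{0,1\}^n$ selects one point from each pair, and we assign to it the average of the corresponding measures $\nu_z$. Two words whose averages lie in the same ball of radius $r/(8T)$ differ in at most $n/4$ places. By Hoeffding's inequality, a Hamming ball of radius $n/4$ contains at most $2^ne^{-n/8}$ words. So at least $e^{n/8}$ balls are needed.
\end{proof}

\subsection{Absolutely continuous invariant measures}\label{sec:acip}

A Borel set is \emph{weakly wandering} if infinitely many of its iterates are pairwise disjoint. Such a set is null for every invariant probability measure. By a theorem of Hajian and Kakutani \cite{HK}, an invertible nonsingular transformation of a probability space has an equivalent invariant probability measure if and only if it has no weakly wandering set of positive measure. Take a countable union of weakly wandering sets with the largest possible volume, add all its iterates, and call $P$ the complement. Then:

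\smallskip
\noindent$(P_1)$ Every $f$-invariant probability measure vanishes on $X\setminus P$.

\noindent$(P_2)$ Either $m(P)=0$, or some $f$-invariant probability measure is equivalent to $m|_P$.
\smallskip

Let $\chi(x)$ be the sum of the positive Lyapunov exponents at $x$, with multiplicity. By $(P_2)$ and Oseledets' theorem, it is defined $m$-almost everywhere on $P$. If $f$ is $C^{1+\alpha}$, Pesin's formula states that $h_\mu(f)=\int\chi\,d\mu$ for every invariant $\mu\ll m$ (see \cite{Pe,Ma}). Applying it to restrictions of the measure in $(P_2)$ to invariant sets, we get
\begin{equation}\label{eq:chi}
\chi(x)\leqslant\hac(f)\qquad\text{for $m$-almost every }x\in P.
\end{equation}
We will also use the ergodic component theorem \cite{Pe,Le}: a hyperbolic invariant measure $\mu\ll m$ of a $C^{1+\alpha}$ diffeomorphism is a countable convex combination of ergodic measures. These are then hyperbolic and absolutely continuous.

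\subsection{Recurrence and shadowing}

Fix a Lipschitz constant $L\geqslant2$ for both $f$ and $f^{-1}$. If $\mu$ is ergodic and $R_n(x,\zeta)$ is the first return time of $x$ to $B_n(x,\zeta)$, then for $\mu$-almost every $x$
\begin{equation}\label{eq:BK}
\lim_{\zeta\to0^+}\liminf_{n\to+\infty}-\frac1n\log\mu(B_n(x,\zeta))=h_\mu(f)=\lim_{\zeta\to0^+}\liminf_{n\to+\infty}\frac1n\log R_n(x,\zeta).
\end{equation}
The first equality is due to Brin and Katok \cite{BK}. The second is the Ornstein--Weiss theorem in the form given by Varandas \cite{Va}.

\begin{lemma}\label{le:return}
If $\mu$ is ergodic and $h_\mu(f)>0$, there is $a>0$ such that, for $\mu$-almost every $x$ and all sufficiently small $r>0$, one has $\dist(f^tx,x)\geqslant r$ whenever $0<|t|\leqslant r^{-a}$.
\end{lemma}

\begin{proof}
For almost every $x$ there is $\zeta>0$ with $R_n(x,\zeta)\geqslant e^{nh_\mu(f)/2}$ for all large $n$, and $B(x,\zeta L^{-n})\subset B_n(x,\zeta)$. The same holds for $f^{-1}$. So any positive $a<h_\mu(f)/(2\log L)$ works.
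\end{proof}

We need Katok's shadowing lemma with an exponential estimate, and include its short derivation from Lyapunov charts.

\begin{lemma}\label{le:shadow}
Let $f$ be $C^{1+\alpha}$ and $\mu$ be ergodic and hyperbolic. Given $\zeta>0$ and a Borel set $Y_0$ with $\mu(Y_0)>0$, there are $\theta\in\,]0,1[$ and a compact set $\Lambda\subset Y_0$ with $\mu(\Lambda)>0$ having the following property. For all $T,q\in\mathbb N$ and $\xi_0,\dots,\xi_{q-1}\in\Lambda\cap f^{-T}(\Lambda)$, there is a point $z=f^{qT}(z)$ with
$$\dist\big(f^{lT+t}z,\,f^t\xi_l\big)\leqslant\zeta\,\theta^{\min\{t,\,T-t\}}\qquad\forall\,0\leqslant l<q\quad\forall\,0\leqslant t<T.$$
\end{lemma}

\begin{proof}
Write $\mathbb R^d=\mathbb R^u\times\mathbb R^s$, with the maximum of the two Euclidean norms. By \cite[Theorem S.3.1]{KH}, there is $\lambda<1$ such that, for every small $\gamma>0$, the following holds on an invariant set of full measure. There are linear isomorphisms $I_x\colon\mathbb R^d\to T_xX$ with $\|I_x\|\leqslant1$ and radii $\varrho(x)>0$, both measurable in $x$, with $\varrho(f^{\pm1}x)\geqslant e^{-\gamma}\varrho(x)$. In the charts $\Psi_x=\exp_x\circ I_x$, the map $\Psi_{fx}^{-1}\circ f\circ\Psi_x$ is defined for $|v|\leqslant\varrho(x)$, fixes $0$, and differs by a $\gamma$-Lipschitz map from a uniformly bounded linear map $A^u_x\oplus A^s_x$ with $\|(A^u_x)^{-1}\|\leqslant\lambda$ and $\|A^s_x\|\leqslant\lambda$.

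Choose $\gamma$ so that $\theta:=\lambda+3\gamma\leqslant e^{-\gamma}$. By Lusin's theorem there are a small $b\in\,]0,\zeta]$ and a compact set $\Lambda\subset Y_0$ of positive measure on which $\varrho\geqslant b$ and $I_x$ is continuous. Keeping $b$ fixed, we may shrink $\Lambda$ until the changes of charts $\Psi_y^{-1}\circ\Psi_x$, for $x,y\in\Lambda$, are as $C^1$-close to the identity as we wish.

Let $(x_i)_{i\in\mathbb Z}$ be the $qT$-periodic sequence with $x_{lT+t}=f^t\xi_l$, and let $b_i=b\,\theta^{\min_{l\in\mathbb Z}|i-lT|}$, so that $b_i\leqslant\varrho(x_i)$. On the ball $|v|\leqslant b_i$, write
$$\Psi_{x_{i+1}}^{-1}\circ f\circ\Psi_{x_i}=A^u_{x_i}\oplus A^s_{x_i}+G_i.$$
A change of charts occurs only when $T$ divides $i+1$, and then $b_i\geqslant\theta b$. So, if $\Lambda$ is small enough, $\mathrm{Lip}(G_i)\leqslant2\gamma$ and $|G_i|\leqslant3\gamma b_i$ for all $i$. As $b_{i\pm1}\leqslant b_i/\theta$, the formulas
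$$(\Gamma v)^u_i=(A^u_{x_i})^{-1}\big(v^u_{i+1}-G^u_i(v_i)\big),\qquad(\Gamma v)^s_i=A^s_{x_{i-1}}v^s_{i-1}+G^s_{i-1}(v_{i-1})$$
define a self-map of the set of $qT$-periodic sequences with $|v_i|\leqslant b_i$. It contracts the supremum distance by the factor $\lambda+2\gamma$. If $v$ is its fixed point, then $z=\Psi_{x_0}(v_0)$ is as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:upper}

\subsection{Cutting orbits into blocks}

Write $h=\hac(f)$. The following decomposition is valid for every orbit.

\begin{lemma}\label{le:blocks}
Given $0<\eta<1$, there are $k\in\mathbb N$ with $(1+\log k)/k\leqslant\eta$ and compact sets $O,R\subset X$ with $m(R)<\eta^2$ such that:
\begin{enumerate}
\item[(a)] For every small $\delta>0$, the set $O$ has a subset $O_\delta$ with at most $\delta^{-d}e^{k(h+\eta)}$ points which is $\delta$-dense in $O$ for $\dist_k$.
\item[(b)] There is $n_0$ such that, for all $n\geqslant n_0$ and $x\in X$,
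\begin{equation}\label{eq:dec}
\emp_n(x)=\frac kn\sum_{j=1}^p\emp_k(y_j)+\beta_1+\beta_2
\end{equation}
with $0\leqslant p\leqslant n/k$, $y_j\in O$, $\beta_1\in\cM(R,1)$ and $\beta_2\in\cM(X,\eta)$.
\item[(c)] If $m(\mathrm{Per}\,f)=0$, then $O$ contains no periodic point of period at most $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_k(x)$ be the volume of the convex set
$$Q_k(x)=\{v\in T_xX\colon\|Df^t(x)v\|\leqslant1\text{ for }0\leqslant t<k\}.$$
It is continuous in $x$. Suppose that $T_xX$ has an Oseledets basis $(v_i)$ with exponents $\lambda_i$, and let $\gamma>0$. For large $k$, the set $Q_k(x)$ contains the vectors $\pm e^{-k(\lambda_i^++\gamma)}v_i$, hence their convex hull. Therefore $\liminf_k\frac1k\log V_k(x)\geqslant-\chi(x)$. By \eqref{eq:chi}, for all large $k$ the open set $G=\{V_k>e^{-k(h+\eta/2)}\}$ satisfies $m(P\setminus G)<\eta^2/3$. If $m(\mathrm{Per}\,f)=0$, remove from $G$ the closed null set of points with period at most $k$. Take a compact set $O\subset G$ with $m(G\setminus\operatorname{int}O)<\eta^2/3$. Then (c) holds.

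For small $\delta$, uniformly in $x$, the ball $B_k(x,\delta/2)$ contains $\exp_x(\frac\delta4Q_k(x))$, so its volume is at least $C^{-1}\delta^dV_k(x)$. Hence a maximal $\delta$-separated subset of $(O,\dist_k)$ has at most $C\delta^{-d}e^{k(h+\eta/2)}$ points. This gives (a), provided $k$ was chosen large.

Take a compact set $K\subset X\setminus P$ with $m((X\setminus P)\setminus K)<\eta^2/3$. There is an open set $U\supset K$ such that $\emp_n(x)(U)\leqslant\eta/2$ for all $x$ and all $n$ beyond some threshold. Otherwise we would find $n_j\geqslant j$ and $x_j$ with $\emp_{n_j}(x_j)(B(K,1/j))>\eta/2$, and a limit of these measures would be invariant and charge $K$, against $(P_1)$. The compact set $R=X\setminus(U\cup\operatorname{int}O)$ satisfies $m(R)<\eta^2$.

Now read the points $x,\dots,f^{n-1}x$ in order. If the current point is in $O$, cut out the block of length $k$ that starts there. If not, assign this single point to $\beta_2$ when it lies in $U$, and to $\beta_1$ when it lies in $R$. Once fewer than $k$ points remain, assign them all to $\beta_2$. For large $n$ this yields (b).
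\end{proof}

Apply Lemma~\ref{le:cover}(b) to $\cM(R,1)$ at scale $\delta$ and to $\cM(X,\eta)$ at scale $\delta/\eta$. As $m(B(R,\delta))<\eta^2$ for small $\delta$, the set $\mathcal B$ of all sums $\beta_1+\beta_2$ satisfies
\begin{equation}\label{eq:rest}
\log\cN(\mathcal B,C\delta)\leqslant C\eta\,\delta^{-d}\qquad\text{for all small }\delta.
\end{equation}
Note also that the number of unordered lists of at most $K$ elements of $O_\delta$, with repetitions allowed, is
\begin{equation}\label{eq:lists}
\binom{\#O_\delta+K}{K}\leqslant\Big(e\Big(1+\frac{\delta^{-d}e^{k(h+\eta)}}K\Big)\Big)^K.
\end{equation}

\subsection{Estimate of the finite-time emergence}

Fix $c>0$ and let $\delta=c\,n^{-1/d}$. Replacing each $y_j$ in \eqref{eq:dec} by a $\dist_k$-nearest point of $O_\delta$ changes the measure by at most $\delta$. From \eqref{eq:rest}, and from \eqref{eq:lists} with $K=\lceil n/k\rceil$, we get
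$$\limsup_{n\to+\infty}\frac1n\log\mathcal E_n(f)(Cc\,n^{-1/d})\leqslant h+\eta+\frac{1+\log k+\log(1+c^{-d})}k+C\eta\,c^{-d}.$$
The right side tends to $h$ as $\eta\to0$. Since $c$ is arbitrary, item (1) follows.

\subsection{Estimate of the type}

Assume that $m(\mathrm{Per}\,f)=0$. Fix $\ell\in\mathbb N$ and apply Lemma~\ref{le:blocks} with $\eta=2^{-\ell d/2}$. For small $\delta>0$ put
$$s=2^\ell\delta,\qquad K=\lceil\delta^{-d}/k\rceil,\qquad S=\sum_{i=0}^\ell2^{i(1-d/2)}.$$
By Birkhoff's theorem, $\Merg(X)$ lies in the closure of $\mathcal F=\{\emp_n(x)\colon x\in X,\ n\geqslant n_0\}$, so it is enough to cover $\mathcal F$. The number $p$ of blocks is now unbounded, and the first step reduces it to $K$.

\smallskip
\noindent\emph{Step 1: sampling.} Let $\nu=\frac1p\sum_{j=1}^p\emp_k(y_j)$, with $p\geqslant1$ and $y_j\in O$. Draw $\xi_1,\dots,\xi_K$ independently and uniformly from the list $(y_j)$, and let $\nu'=\frac1K\sum_l\emp_k(\xi_l)$. We claim that
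\begin{equation}\label{eq:sample}
\mathbb E\,\|\nu-\nu'\|_s\leqslant CS\delta.
\end{equation}

For $0\leqslant i\leqslant\ell$, let $Z_i$ be a maximal $2^i\delta$-separated subset of $X$. Let $\pi_0\colon X\to Z_0$ be a Borel nearest point map, and let $\pi_{i+1}$ be $\pi_i$ followed by a nearest point map to $Z_{i+1}$. The fibers of all these maps have diameter at most $4s$. By item (c) and compactness, if $\delta$ is small then the points $y,\dots,f^{k-1}y$ are more than $4s$ apart for every $y\in O$. Thus, for a fiber $Q$ of $\pi_i$, the variables $k\,\emp_k(\xi_l)(Q)$ are independent, take only the values $0$ and $1$, and have mean $k\nu(Q)$. So $\nu'(Q)$ has mean $\nu(Q)$ and variance at most $\nu(Q)/(kK)\leqslant\delta^d\nu(Q)$. Summing over the fibers of $\pi_i$ and using the Cauchy--Schwarz inequality,
$$\mathbb E\sum_Q|\nu(Q)-\nu'(Q)|\leqslant(\delta^d\,\#Z_i)^{1/2}\leqslant C\,2^{-id/2}.$$
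If $\varphi$ is $1$-Lipschitz and $|\varphi|\leqslant s$, write
$$\varphi=(\varphi-\varphi\circ\pi_0)+\sum_{i=0}^{\ell}\varphi_i,$$
where $\varphi_i=\varphi\circ\pi_i-\varphi\circ\pi_{i+1}$ for $i<\ell$ and $\varphi_\ell=\varphi\circ\pi_\ell$. The first term is bounded by $\delta$. The function $\varphi_i$ is constant on the fibers of $\pi_i$ and bounded by $2^{i+1}\delta$. This proves \eqref{eq:sample}.

\smallskip
\noindent\emph{Step 2: scales below $s$.} In \eqref{eq:dec}, the blocks contribute $\frac{pk}n\nu$, or nothing if $p=0$. Replace $\nu$ by a sample $\nu'$ with $\|\nu-\nu'\|_s\leqslant CS\delta$, each $\xi_l$ by a $\dist_k$-nearest point of $O_\delta$, and $pk/n$ by the nearest multiple of $\delta$. By \eqref{eq:rest} and \eqref{eq:lists}, for small $\delta$ the set $\mathcal F$ splits into at most $\exp(C(h+\eta)\delta^{-d})$ classes with $\|\cdot\|_s$-diameter at most $CS\delta$.

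\smallskip
\noindent\emph{Step 3: scales above $s$.} Take a partition of unity $(\vartheta_z)_{z\in Z_\ell}$ in which $\vartheta_z$ is $C/s$-Lipschitz and vanishes outside $B(z,2s)$. Each point lies in at most $C$ of these balls. Define $\Pi\sigma=\sum_z(\int\vartheta_z\,d\sigma)\,\delta_z$. If $\varphi$ is $1$-Lipschitz, then
$$\varphi-\sum_z\varphi(z)\vartheta_z=\sum_z(\varphi-\varphi(z))\vartheta_z$$
is $C$-Lipschitz and bounded by $2s$. Hence $\|\sigma\|\leqslant\|\Pi\sigma\|+C\|\sigma\|_s$ for every signed measure $\sigma$. By Lemma~\ref{le:cover}(a), the set $\Pi(\mathcal F)\subset\cM(Z_\ell,1)$ is covered by $\exp(C2^{-\ell d/2}\delta^{-d})$ balls of radius $C\delta$. Refining the classes of Step 2 by this cover, we obtain classes with $\|\cdot\|$-diameter at most $CS\delta$. Consequently,
$$\overline\tau(f)\leqslant C\,S^d\,\big(h+2^{-\ell d/2}\big)\qquad\forall\,\ell\in\mathbb N.$$

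If $d\geqslant3$, then $S$ is bounded and we let $\ell\to+\infty$. If $d=2$, then $S=\ell+1$; we let $\ell\to+\infty$ when $h=0$, and take $\ell=\lceil\log_2(2+1/h)\rceil$ when $h>0$. This proves item (2). \qed

\section{Proof of Theorem~\ref{thm:D}}

\subsection{Decoding an orbit from its empirical measure}

Given $x\in X$, $n\in\mathbb N$ and $r>0$, call an index $0\leqslant i<n$ \emph{isolated} if $\dist(f^ix,f^jx)>3Lr$ for every other index $0\leqslant j<n$. We say that $x$ is \emph{$(n,r,\eta)$-sparse} if at most $\eta n$ indices fail to be isolated.

\begin{lemma}\label{le:decode}
There are a constant $C_1$ and a function $\omega$, depending only on $X$ and $L$, with $\lim_{\eta\to0^+}\omega(\eta)=0$ and the following property. If $r\leqslant1$, $\eta<1/4$ and $x$ is $(n,r,\eta)$-sparse, then
$$\{y\in X\colon W_1(\emp_n(y),\emp_n(x))\leqslant\eta r\}$$
is a union of at most $(n+C_1r^{-d})\,e^{n\omega(\eta)}$ sets with $\dist_n$-diameter at most $2r$.
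\end{lemma}

\begin{proof}
Let $Z$ be a maximal $r$-separated subset of $X$. Choose $C_1\geqslant1$, independently of $r$, so that $\#Z\leqslant C_1r^{-d}$ and every closed ball of radius $(L+1)r$ contains at most $C_1$ points of $Z$.

Take $y$ in the set under study. An optimal transport between two empirical measures of length $n$ is given by a permutation, so there is a permutation $\pi$ with $\sum_t\dist(f^ty,f^{\pi(t)}x)\leqslant\eta rn$. Call a time $t$ \emph{good} if $\dist(f^ty,f^{\pi(t)}x)\leqslant r$ and $\pi(t)$ is isolated, and \emph{bad} otherwise. At most $2\eta n$ times are bad. For good $t$ put $w_t=f^{\pi(t)}x$, and for bad $t$ let $w_t\in Z$ be within $r$ of $f^ty$. The \emph{code} of $y$ consists of the set of bad times and the sequence $(w_t)$. Points with the same code are at $\dist_n$-distance at most $2r$, so it remains to count the codes.

There are at most $e^{nH(2\eta)}$ sets of bad times, where $H(u)=-u\log u-(1-u)\log(1-u)$, and at most $n+C_1r^{-d}$ choices for $w_0$. For $0\leqslant t<n-1$,
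$$\dist(w_{t+1},f(w_t))\leqslant(L+1)r.$$
As $2(L+1)\leqslant3L$, a closed ball of radius $(L+1)r$ contains at most one point $f^ix$ with $i$ isolated. So $w_t$ determines $w_{t+1}$ when $t+1$ is good, and leaves at most $C_1$ choices when $t+1$ is bad. The lemma follows with $\omega(\eta)=H(2\eta)+2\eta\log C_1$.
\end{proof}

\subsection{Random periodic orbits}

We now produce sparse periodic orbits that carry almost all the entropy of $\mu$. They are glued from independent pieces, so no rate of mixing is needed.

\begin{proposition}\label{pr:lower}
Let $f$ and $\mu$ be as in Theorem~\ref{thm:D}, and write $h=h_\mu(f)$. For each $0<\eta<1/4$ there is $\kappa>0$ with the following property. Suppose that $\log(1/r_n)\asymp\log n$ and
\begin{equation}\label{eq:dilute}
\limsup_{n\to+\infty}\int\min\big\{1,\ n\,\mu(B(x,8Lr_n))\big\}\,d\mu(x)<\kappa.
\end{equation}
Then for all large $n$ there is an integer $p\in[n,n+2\log^2n]$ such that the set of periodic measures $\mathcal P_n=\{\emp_p(z)\colon f^pz=z\}$ satisfies
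$$\liminf_{n\to+\infty}\frac1n\log\cN(\mathcal P_n,\eta r_n/2)\geqslant h-\eta-\omega(\eta).$$
\end{proposition}

\begin{proof}
By \eqref{eq:BK} there are $\zeta>0$, $T_0\in\mathbb N$ and a set $Y_0$ of positive measure such that
\begin{equation}\label{eq:small}
\mu(B_T(x,3\zeta))\leqslant e^{-T(h-\eta)}\qquad\forall\,x\in Y_0\quad\forall\,T\geqslant T_0.
\end{equation}
Take $\Lambda\subset Y_0$ and $\theta$ from Lemma~\ref{le:shadow}. Set $A=2/\mu(\Lambda)^2$ and $\kappa=\eta/(10A^2)$.

Let $n$ be large and write $r=r_n$. By the mean ergodic theorem, there is an integer $T\in[\log^2n,2\log^2n]$ for which $Y=\Lambda\cap f^{-T}(\Lambda)$ has measure at least $1/A$. Put $q=\lceil n/T\rceil$ and $p=qT$. Let $\xi=(\xi_0,\dots,\xi_{q-1})$ have independent coordinates with law $\mu|_Y/\mu(Y)$, and write $x_{lT+t}=f^t\xi_l$ for $0\leqslant t<T$. Since $\mu$ is invariant, the law of each $x_i$ is at most $A\mu$. For each $\xi\in Y^q$, choose a periodic point $z(\xi)$ as in Lemma~\ref{le:shadow}.

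\smallskip
\noindent\emph{Step 1: many samples give sparse orbits.} Call an index $0\leqslant i<p$ \emph{crowded} if $\dist(x_i,x_j)<8Lr$ for some other index $j$. If $j$ comes from the same $\xi_l$ as $i$, then $x_i$ returns within $8Lr$ of itself in fewer than $T$ forward or backward steps. As $T\leqslant(8Lr)^{-a}$ for large $n$, Lemma~\ref{le:return} shows that this has probability $o(1)$, uniformly in $i$. The remaining points $x_j$ are independent of $x_i$. So, given $x_i$, the probability that one of them falls in $B(x_i,8Lr)$ is at most
$$\min\{1,\ Ap\,\mu(B(x_i,8Lr))\}\leqslant2A\min\{1,\ n\,\mu(B(x_i,8Lr))\}.$$
By \eqref{eq:dilute}, each index is crowded with probability at most $2A^2\kappa+o(1)\leqslant\eta/4$. Hence the event $\Omega$ that at most $\eta p/2$ indices are crowded has probability at least $1/2$.

Call $i=lT+t$ \emph{marginal} if $\zeta\theta^{\min\{t,T-t\}}>r$. There are $O(q\log n)=o(p)$ marginal indices. Let $\xi\in\Omega$ and $z_i=f^i(z(\xi))$. If $i$ is neither crowded nor marginal, and $j\neq i$ is not marginal, then
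$$\dist(z_i,z_j)\geqslant8Lr-2r>6Lr.$$
In particular, for a marginal $j$, the point $z_j$ is within $3Lr$ of at most one such $z_i$. So at most $\eta p/2+o(p)$ indices are not isolated, and $z(\xi)$ is $(p,r,\eta)$-sparse.

\smallskip
\noindent\emph{Step 2: each ball captures few samples.} If $\dist_p(z(\xi),z(\xi'))\leqslant2r$, then $\dist_T(\xi_l,\xi'_l)\leqslant2\zeta+2r<3\zeta$ for every $l$. By \eqref{eq:small}, the samples $\xi$ for which $z(\xi)$ lies in a given set of $\dist_p$-diameter at most $2r$ are contained in an event of probability at most $A^qe^{-p(h-\eta)}$.

Consider a cover of $\mathcal P_n$ by $N$ balls of radius $\eta r/2$. If one of them contains $\emp_p(z(\xi))$ for some $\xi\in\Omega$, then it lies within $\eta r$ of that measure, and Lemma~\ref{le:decode} applies to it. These balls account for all of $\Omega$, so
$$\frac12\leqslant N\,(p+C_1r^{-d})\,e^{p\,\omega(\eta)}A^q\,e^{-p(h-\eta)}.$$
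Since $p/n\to1$, $q=o(n)$ and $\log(1/r)=O(\log n)$, the proposition follows.
\end{proof}

\subsection{Choice of the resolution}

Take $\eta$ so small that $\eta+\omega(\eta)<h/2$. If $0<s<\dim\mu$ and $r_n=n^{-1/s}$, then $n\,\mu(B(x,8Lr_n))\to0$ almost everywhere, and \eqref{eq:dilute} holds by dominated convergence. As $\mathcal P_n\subset\Merg(X)$, we get
$$\log\Etop(f)(\eta\,n^{-1/s}/2)\geqslant nh/2\qquad\text{for all large }n.$$
The emergence is monotone in $\vep$, so its lower order is at least $s$, hence at least $\dim\mu$.

Suppose now that $\mu=\rho\,m$, and let $r_n=c\,n^{-1/d}$. By Lebesgue's differentiation theorem, $n\,\mu(B(x,8Lr_n))$ converges almost everywhere to $c^d\rho(x)$ times a constant depending on $X$ and $L$. So \eqref{eq:dilute} holds when $c$ is small enough. Then $\log\Etop(f)(\eta c\,n^{-1/d}/2)\geqslant nh/2$ for all large $n$, which gives $\underline\tau(f)>0$. Moreover, as $d\geqslant2$,
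$$W_1(\emp_n(z),\emp_p(z))\leqslant\Delta\,\frac{p-n}p=o(n^{-1/d})$$
uniformly in $z$. Therefore
$$\liminf_{n\to+\infty}\frac1n\log\mathcal E_n(f)(\eta c\,n^{-1/d}/4)\geqslant h-\eta-\omega(\eta).$$
The left side can only increase when the constant $\eta c/4$ decreases, and $\eta$ is arbitrarily small. This completes the proof. \qed

\section{Proof of Theorems~\ref{thm:A} and \ref{thm:B}}\label{sec:surfaces}

Let $d=2$, and let $\nu\ll m$ be an invariant probability measure with $h_\nu(f)>0$. By Pesin's formula, the normalized restriction $\nu'$ of $\nu$ to $\{\chi>0\}$ has entropy at least $h_\nu(f)$, and every restriction of $\nu'$ to an invariant set of positive measure has positive entropy. The same formula for $f^{-1}$ then shows that $\nu'$-almost every point also has a negative exponent. Thus $\nu'$ is hyperbolic. By the ergodic component theorem, there is an ergodic hyperbolic measure $\mu\ll m$ with $h_\mu(f)\geqslant h_\nu(f)$.

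Theorem~\ref{thm:D} now gives the implication (i)$\Rightarrow$(ii) of Theorem~\ref{thm:A}, and shows that the first limit in Theorem~\ref{thm:B} is at least $\hac(f)$. The second limit is at most $\hac(f)$ by Theorem~\ref{thm:C}(1). The implication (ii)$\Rightarrow$(iii) is trivial, and (iii)$\Rightarrow$(i) follows from Theorem~\ref{thm:C}(2). \qed

\begin{corollary}
The conditions (i), (ii) and (iii) of Theorem~\ref{thm:A} are equivalent for every real analytic diffeomorphism of a closed surface.
\end{corollary}

\begin{proof}
If $m(\mathrm{Per}\,f)>0$, then some iterate $f^k$ is the identity, by analyticity. In that case $f$ has zero entropy and $\Merg(X)=\emp_k(X)$ is a Lipschitz image of $X$, so all three conditions fail.
\end{proof}

\subsection{Sharpness of the assumptions}

Both theorems fail in dimension three. Indeed, the product of a hyperbolic automorphism of $\mathbb T^2$ with the identity of the circle has $\hac(f)>0$ and $m(\mathrm{Per}\,f)=0$. Yet each of its empirical or ergodic measures is carried by a torus $\mathbb T^2\times\{t\}$, so Lemma~\ref{le:cover} on $\mathbb T^2$ bounds the logarithms of both emergences by $O(\vep^{-2})$.

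To see the role of the periodic points we use the next lemma, which is in the spirit of the conservative flows built in \cite{BB} and will be needed again in Section~\ref{sec:generic}.

\begin{lemma}\label{le:curves}
Let $K$ be a compact totally disconnected subset of an open ball $U\subset\mathbb R^d$. Let $(\nu_j)$ be a finite or infinite sequence in $\cM_1(K)$, and let $\vep_j>0$. There are smooth divergence-free vector fields $v_j$, with pairwise disjoint compact supports in $U\setminus K$, such that $v_j$ has a closed orbit of period one whose time average is $\vep_j$-close to $\nu_j$.
\end{lemma}

\begin{proof}
We construct $v_j$ inductively, with support in a smoothly embedded closed ball $D_j$. As $d\geqslant2$, the open set $V=U\setminus(K\cup D_1\cup\dots\cup D_{j-1})$ is connected and its closure contains $K$. Approximate $\nu_j$ by a measure with finitely many atoms, all in $V$. Draw a smooth embedded arc in $V$ through these atoms, thicken it to a ball $D_j\subset V$, and complete it to a smooth simple closed curve in the interior of $D_j$. Parametrize the curve by $t\in\mathbb R/\mathbb Z$ so that it spends almost the prescribed time near each atom. A tubular neighborhood has coordinates $(t,y)$, with $y\in\mathbb R^{d-1}$ small and volume element $g(t,y)\,dt\,dy$. Rescaling the normal frame, we may assume that $g(t,0)=1$. Take $v_j=b(y)\,g(t,y)^{-1}\partial_t$, where $b$ is a bump function with $b(0)=1$.
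\end{proof}

\begin{remark}
In an area preserving chart of a surface, let $K$ be a Cantor set with positive area. Take $(\nu_j)$ dense in $\cM_1(K)$ and $\vep_j\to0$. Let $f$ be the time-one map of $\sum a_jv_j$, where the $a_j$ are irrational and so small that the series converges in the $C^\infty$ topology. Then $f$ is smooth and area preserving, and it has zero entropy because it embeds in a surface flow. The closure of $\Merg(X)$ contains $\cM_1(K)$. So Lemma~\ref{le:marked}, applied to Dirac measures with $T=D=1$, gives $\underline\tau(f)>0$. Thus the assumption $m(\mathrm{Per}\,f)=0$ is needed in Theorem~\ref{thm:A}.
\end{remark}

\section{Proof of Theorem~\ref{thm:E}}

From now on, constants may depend on $f$.

\subsection{Basic sets}\label{sec:basic}

By transitivity and the Anosov closing lemma (see \cite{Bo,KH}), there are $C$, $n_1$ and $\theta<1$ with the following property. For all $z\in\Lambda$ and $n\in\mathbb N$, there are $N\in[2n,2n+n_1]$ and a point $y=f^Ny$ of $\Lambda$ such that
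\begin{equation}\label{eq:closing}
\dist(f^ty,f^tz)\leqslant C\theta^{\,n-|t|}\qquad\forall\,|t|\leqslant n.
\end{equation}
Given a small $r>0$, let $n$ be the least integer with $C\theta^n<r$, and let $\nu_z=\emp_N(y)$. For a suitable constant $C_2$, the number $T=C_2\log(1/r)$ satisfies $N\leqslant T$ and $T\asymp N$. In particular, $\nu_z(B(z,r))\geqslant1/T$.

By Sigmund's theorem \cite{Si}, the periodic measures are dense among the invariant probability measures of a basic set. So the convex hull of the measures $\nu_z$ lies in the closure of $\Merg(\Lambda)$. Let $S_\Lambda(r)$ be the largest cardinality of an $r$-separated subset of $\Lambda$. The second hypothesis of Lemma~\ref{le:marked} always holds with $D=T$, and therefore
$$\log\Etop(f|_\Lambda)\Big(\frac r{8C_2\log(1/r)}\Big)\geqslant\frac{S_\Lambda(4r)}{256\,C_2\log(1/r)}-1.$$
Conversely, any element of $\cM_1(\Lambda)$ may be moved onto a maximal $r$-separated set, and its weights rounded down to multiples of $r/S_\Lambda(r)$. Hence
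$$\log\cN(\cM_1(\Lambda),Cr)\leqslant S_\Lambda(r)\log\big(1+S_\Lambda(r)/r\big)\leqslant C\,S_\Lambda(r)\log(1/r).$$
Both estimates hold for all small $r$, and logarithmic factors do not affect orders. This proves item (1).

\subsection{Jacobians of Anosov diffeomorphisms}

Let $f$ be a transitive $C^2$ Anosov diffeomorphism. If $f$ preserves a probability measure $\mu\ll m$ then, by Subsection~\ref{sec:acip}, it preserves an ergodic one, which has positive entropy. Theorem~\ref{thm:D} and Lemma~\ref{le:cover} give $\log\Etop(f)(\vep)\asymp\vep^{-d}$.

Assume for the rest of this section that there is no such measure, and write $J_t(x)=|\det Df^t(x)|$ for $t\in\mathbb Z$. Consider the potentials
$$\varphi^u=-\log|\det Df|_{E^u}|\qquad\text{and}\qquad\varphi^s=\log|\det Df|_{E^s}|.$$
We use the following facts from \cite[Chapter 4]{Bo}. Each of these potentials has zero pressure and a unique equilibrium state, and $m$-almost every point is generic for the first state under $f$ and for the second under $f^{-1}$. If the two states coincide, then $\varphi^s-\varphi^u$ is a continuous coboundary. Finally, for a fixed small $\zeta$, the volume of $B_t(x,\zeta)$ is at most $C\exp\sum_{i<t}\varphi^u(f^ix)$.

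The function $\log J_1$ is cohomologous to $\varphi^s-\varphi^u$. If $\log J_1=w\circ f-w$ with $w$ continuous, then $e^{-w}m$ is invariant. So, under our assumption, the two states differ, and $\frac12(\varphi^u+\varphi^s)$ has negative pressure. Summing over a maximal $\zeta$-separated set for $\dist_t$, and using bounded distortion, we find $a>0$ such that
\begin{equation}\label{eq:half}
\int J_t^{1/2}\,dm\leqslant Ce^{-a|t|}\qquad\forall\,t\in\mathbb Z.
\end{equation}
Here negative times are covered by the change of variables $\int J_{-t}^{1/2}\,dm=\int J_t^{1/2}\,dm$.

Besides, $|\log J_t(x)-\log J_t(y)|\leqslant CL^{|t|}\dist(x,y)$. Thus there is $b>0$ such that, for small $r$ and $M=\lfloor b\log(1/r)\rfloor$,
\begin{equation}\label{eq:distortion}
\dist(x,y)\leqslant\sqrt r\ \text{ and }\ |t|\leqslant M\quad\Longrightarrow\quad|\log J_t(x)-\log J_t(y)|\leqslant1.
\end{equation}

\subsection{The upper bound}

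Partition $X$ into the sets
$$A_k=\big\{x\in X\colon\#\{|t|\leqslant M\colon J_t(x)\geqslant1\}=k\big\},\qquad1\leqslant k\leqslant2M+1.$$
An orbit visits $A_k$ at most $k$ times in $M$ consecutive steps. Indeed, among the times $0\leqslant t<M$ with $f^tx\in A_k$, pick one that minimizes $J_t(x)$; then every such time $t'$ satisfies $J_{t'-t}(f^tx)\geqslant1$. Consequently, $\mu(A_k)\leqslant k/M$ for every invariant probability measure $\mu$.

On the other hand, if $y\in B(A_k,\sqrt r)$, then \eqref{eq:distortion} gives $J_t(y)\geqslant1/e$ for some $t$ with $|t|\geqslant(k-1)/2$. So \eqref{eq:half} and Markov's inequality imply that $m(B(A_k,\sqrt r))\leqslant Ce^{-ak/2}$. Lemma~\ref{le:cover}(b), at the scale $rM/k^3\leqslant\sqrt r$, now yields
$$\log\cN\big(\cM(A_k,k/M),\ Cr/k^2\big)\leqslant C\,(rM)^{-d}\,k^{3d}e^{-ak/4}.$$
An invariant measure is the sum of its restrictions to the sets $A_k$. Adding the radii and the logarithms over $k$, we obtain
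$$\log\Etop(f)(Cr)\leqslant C\,(r\log(1/r))^{-d}.$$

\subsection{The lower bound}

For $m$-almost every $x$, the ratio $\log J_t(x)/|t|$ converges to constants $-a_\pm$ as $t\to\pm\infty$. By \eqref{eq:half} and the Borel--Cantelli lemma, $a_\pm>0$. Egorov's theorem provides a set $G$ of positive volume on which the convergence is uniform. In particular, $\log J_t$ is bounded above on $G$, uniformly in $t$.

Let $Z$ be a maximal $4r$-separated subset of $G$, so that $\#Z\geqslant C^{-1}r^{-d}$. For $z\in Z$, take $n$, $N$, $y$ and $\nu_z$ as in Subsection~\ref{sec:basic}, with $\Lambda=X$. We claim that the number of times $t\in[-n,N-n[$ with $f^ty\in B(G,2r)$ is bounded independently of $z$ and $r$.

By \eqref{eq:closing}, $|\log J_t(y)-\log J_t(z)|\leqslant C$ on this whole range of times. Suppose that $t\geqslant0$ and $f^ty\in B(G,2r)$. Put $u=\min\{t,M\}$, and note that $u\geqslant t/C$ because $N\asymp M$. By \eqref{eq:distortion},
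$$\log J_{t-u}(z)-\log J_t(z)\leqslant\log J_{-u}(f^ty)+C\leqslant C.$$
The left side equals $a_+u+o(t)$ as $t\to+\infty$, uniformly in $z\in G$ and $0\leqslant u\leqslant t$. So $t$ is bounded. Negative times are handled in the same way with $a_-$, and the claim follows.

Since $T\asymp N$, Lemma~\ref{le:marked} applies with a constant $D$ independent of $r$. Together with Sigmund's theorem, it gives
$$\log\Etop(f)\Big(\frac r{8C_2\log(1/r)}\Big)\geqslant C^{-1}r^{-d}\qquad\text{for all small }r.$$
If $\vep$ denotes the radius on the left, then $r\asymp\vep\log(1/\vep)$. This proves item (2). \qed

\section{Proof of Theorem~\ref{thm:F}}\label{sec:generic}

Call a periodic orbit \emph{nondegenerate} if $1$ is not an eigenvalue of the derivative at the period. For $k\in\mathbb N$, let $\mathcal O_k$ be the set of those $f\in\mathrm{Diff}^1_m(X)$ which, for some $0<\vep<1/k$, have more than $\exp(\vep^{-d+1/k})$ nondegenerate periodic orbits whose measures are pairwise more than $2\vep$ apart. This set is open. By Lemma~\ref{le:cover}, the upper order never exceeds $d$, so it equals $d$ on $\mathfrak R=\bigcap_k\mathcal O_k$.

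It remains to show that $\mathcal O_k$ is dense. The conservative version of Franks' lemma \cite{BDP,BCF} makes finitely many given periodic orbits nondegenerate by an arbitrarily small perturbation that does not move them. So we may disregard nondegeneracy.

Avila, Crovisier and Wilkinson \cite{ACW} proved that a generic $f\in\mathrm{Diff}^1_m(X)$ falls into one of two cases. Either there is a dominated splitting $TX=E^+\oplus E^-$ such that, almost everywhere, the Lyapunov exponents are positive along $E^+$ and negative along $E^-$; or all the exponents vanish almost everywhere. It suffices to approximate such an $f$.

\subsection{Nonzero exponents}

In the first case, bounded convergence gives $N\in\mathbb N$ with
$$\int\log\max\big\{\|Df^N|_{E^-}\|,\ \|(Df^N|_{E^+})^{-1}\|\big\}\,dm<0.$$
Dominated splittings persist and vary continuously, so the same inequality holds for every $g$ close to $f$. By Avila's regularization theorem \cite{Av}, we may take $g\in\mathrm{Diff}^1_m(X)$ of class $C^\infty$. The Birkhoff average of the integrand under $g^N$ is negative on a set of positive volume, and there $g$ has no zero exponent. By Subsection~\ref{sec:acip}, $g$ has an ergodic hyperbolic measure $\mu\ll m$ with positive entropy. Proposition~\ref{pr:lower}, with $r_n=c\,n^{-1/d}$ as in the proof of Theorem~\ref{thm:D}, provides $c'>0$ such that, for all small $\vep$, the map $g$ has at least $\exp(c'\vep^{-d})$ periodic measures which are pairwise more than $2\vep$ apart.

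\subsection{Zero exponents}

By a theorem of Bonatti, D\'iaz and Pujals \cite{BDP}, either $X$ is a finite union of compact invariant sets with dominated splittings, or $f$ is approximated in $\mathrm{Diff}^1_m(X)$ by maps with a periodic orbit along which the derivative is the identity. A dominated splitting over an invariant set of positive volume forces distinct exponents there, so the second alternative holds. A further small conservative perturbation makes the map affine near that orbit, in volume preserving charts, without changing the derivative along the orbit \cite{BCF}. We obtain $g$ close to $f$, an integer $N$, and a ball $U$ in a volume preserving chart such that $U,\dots,g^{N-1}(U)$ are disjoint and $g^N$ is the identity on $U$.

For small $r$, take a $4r$-separated set $Z$ with $B(Z,2r)\subset U$ and $\#Z\geqslant C^{-1}r^{-d}$. Apply Lemma~\ref{le:marked} to the periodic measures of the points of $Z$, with $T=N$ and $D=1$, and put $\vep=r/(16N)$. We get a finite family of at least $\exp(c'\vep^{-d})$ measures
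$$\frac1N\sum_{t=0}^{N-1}g^t_*\nu_j,\qquad\nu_j\in\cM_1(Z),$$
which are pairwise more than $2\vep$ apart, where $c'>0$ does not depend on $r$. Fix $r$ so small that $\vep<1/k$ and $c'\vep^{-d}>\vep^{-d+1/k}$.

Apply Lemma~\ref{le:curves} to $K=Z$ and the measures $\nu_j$. Let $\nu_j'$ be the time average of the closed orbit of $v_j$, and let $\phi_q$ be the time-$1/q$ map of $\sum_jv_j$, extended by the identity outside $U$. Then $g\circ\phi_q$ tends to $g$ in $\mathrm{Diff}^1_m(X)$ as the integer $q$ tends to $+\infty$, and $(g\circ\phi_q)^N=\phi_q$ on $U$. So $g\circ\phi_q$ has periodic orbits of period $Nq$ whose measures converge to $\frac1N\sum_tg^t_*\nu'_j$. If the errors $\vep_j$ are small and $q$ is large, these periodic measures are still pairwise more than $2\vep$ apart. Hence $\mathcal O_k$ is dense. \qed

\end{document}
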